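\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{A short proof of the Schilling--Shimozono bosonic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling and Shimozono proved a Weyl--Kac type formula for subsets of highest weight crystals that have the string property. Their proof covers the nonexceptional affine types and rests on a case analysis of perfect crystals. We give a one-page proof for every symmetrizable Kac--Moody algebra. It is a single induction, based on the tensor product rule and the inclusion $\BB(\la+\mu)\subset\BB(\la)\otimes\BB(\mu)$. It uses no perfect crystals, Demazure crystals or path model.
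\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$ and fundamental weights $\La_i$ ($i\in I$), Weyl group $W$, and $\rho=\sum_i\La_i$. For a dominant integral weight $\la$, let $\BB(\la)$ be the crystal of the irreducible $U_q(\g)$-module of highest weight $\la$, and let $u_\la$ be its highest weight element. Put $\ch X=\sum_{b\in X}e^{\wt b}$ and
\[
J=\sum_{w\in W}(-1)^w w,\qquad
R=\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha},\qquad
\Pi(p)=R^{-1}e^{-\rho}J(e^\rho p).
\]
An \emph{$i$-string} is a set $\{h,f_ih,\dots,f_i^nh\}$ of crystal elements with $e_ih=0$ and $f_i^{n+1}h=0$. Removing its head $h$ leaves an \emph{$i$-tail}. A \emph{tail} is an $i$-tail for some $i$.

\begin{thm}\label{main}
Let $B'$ be a finite disjoint union of crystals $\BB(\la)$, and let $B\subset B'$ satisfy:
\begin{enumerate}
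\item $B$ is closed under all $e_i$;
\item $B$ generates $B'$;
\item if $b\in B$ and $\eps_i(b)>0$, then the $i$-string of $b$ is contained in $B$.
\end{enumerate}
Then $B$ is the disjoint union of the set of highest weight elements of $B'$ and a family of tails, and
\[
\Pi(\ch B)=\ch B'.
\]
\end{thm}

For $\g$ of nonexceptional affine type, this formula is the main theorem of Schilling and Shimozono \cite[Theorem 3]{SS}. Subsets with property (3) are now called \emph{extremal} \cite{ADG}.

\subsection*{Previous work}
It is classical that $\Pi$ kills the character of a tail. The difficulty is that tails of different colours overlap, so one must choose consistently which ones to cancel. I know of three ways to make this choice.

\emph{Perfect crystals.} The proof in \cite{SS} embeds $\BB(\la)$ in a tensor product of fundamental crystals and realizes these by paths in perfect crystals. It then inspects the strings in twelve families of perfect crystals of levels one and two. Earlier, Kuniba, Misra, Okado, Takagi and Uchiyama had derived the bosonic formula for homogeneous paths from a conjectured string decomposition of perfect crystals \cite[Conjecture 2.1, Proposition 2.7]{KMOTU}.

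\emph{The path model.} Littelmann \cite{L} cancels along the first wall that a $\rho$-shifted path meets, an argument axiomatized by Stembridge \cite{St}. To apply it to $\BB(\la)$ one needs the path model and its identification with Kashiwara's crystal.

\emph{Demazure crystals.} Let $D_0=\{u_\la\}$ and $D_k=\bigcup_{m\ge0}f_{i_k}^mD_{k-1}\setminus\{0\}$, where every index occurs infinitely often among the $i_k$. The $D_k$ are Demazure crystals, and Kashiwara's string property \cite[Proposition 3.3.5]{K93} shows that $D_k\setminus D_{k-1}$ is a union of $i_k$-tails. This deduction is short, but the string property contains the whole difficulty. Its proofs use either the path model, or the crystal $\BB(\infty)$ with its $*$-involution and the Kashiwara embedding; see \cite{K93} and the combinatorial treatment in \cite{RH}.

I have not seen the last two routes written out for Theorem \ref{main}, but they are available for all symmetrizable $\g$.

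\subsection*{What is new}
The contribution of this paper is the proof. Lemma \ref{key} makes the consistent choice by an induction of half a page. It needs no realization of $\BB(\la)$, no $\BB(\infty)$, no Weyl group and no distinction between types. Every fact quoted in the proof of Theorem \ref{main} is listed in Section \ref{facts}. All of them are also used in \cite{SS}, before perfect crystals enter the argument there.

The device of splitting an element into two shallower ones by tensoring with a fundamental crystal is borrowed from Kashiwara's grand loop \cite[\S4]{K91}. In finite type, the ``blocks'' defined below are the classes $\mathcal C_b$ that Zhou \cite{Z} recently studied by means of Demazure theory.

Section \ref{paths} recovers the formula of \cite{SS} for level-restricted paths. It is an application and plays no part in the proof of Theorem \ref{main}.

\section{Standard facts}\label{facts}

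As usual, $\eps_i(b)$ and $\ph_i(b)$ count how many times $e_i$ and $f_i$ can be applied to $b$. We have $\ph_i(b)-\eps_i(b)=\langle\alpha_i^\vee,\wt b\rangle$ and $\wt f_ib=\wt b-\alpha_i$. We order tensor factors as in \cite{SS}, which is opposite to Kashiwara's convention:
\begin{align*}
e_i(x\otimes y)&=\begin{cases}x\otimes e_iy&\text{if }\ph_i(y)\ge\eps_i(x),\\ e_ix\otimes y&\text{otherwise,}\end{cases}\\
f_i(x\otimes y)&=\begin{cases}x\otimes f_iy&\text{if }\ph_i(y)>\eps_i(x),\\ f_ix\otimes y&\text{otherwise,}\end{cases}\\
\eps_i(x\otimes y)&=\eps_i(y)+\max\bigl(0,\ \eps_i(x)-\ph_i(y)\bigr).
\end{align*}
We use three textbook facts. See \cite{K91} or \cite[Chapters 4, 5]{HK} for the first two, and \cite[Theorem 10.4]{Kac} for the third.
\begin{enumerate}
\item[(F1)] Every $b\in\BB(\la)$ has the form $f_{i_r}\cdots f_{i_1}u_\la$. The number $r$ is the height of $\la-\wt b$; we call it $\depth(b)$.
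\item[(F2)] The connected component of $u_\la\otimes u_\mu$ in $\BB(\la)\otimes\BB(\mu)$ is isomorphic to $\BB(\la+\mu)$, with $u_\la\otimes u_\mu\mapsto u_{\la+\mu}$.
\item[(F3)] The Weyl--Kac formula holds: $\Pi(e^\la)=\ch\BB(\la)$.
\end{enumerate}

For $X\subset\BB(\la)$, the series $J(e^\rho\ch X)$ may be regrouped freely, because each weight $\nu$ equals $w(\wt b+\rho)$ for only finitely many pairs $(w,b)$. Indeed, $\la+\rho-\nu$ is then the sum of $\la-w\wt b$ and $\rho-w\rho$, and both lie in $\sum_i\Z_{\ge0}\alpha_i$. This leaves finitely many choices of $w\rho$, hence of $w$, hence of $b$.

\section{The proof}

In any crystal, say that $z$ and $e_iz$ are \emph{linked} if $\eps_i(z)\ge2$, that is, if they are neighbours in an $i$-tail. The classes of the equivalence relation generated by links are called \emph{blocks}. Thus a subset is a union of blocks if and only if it contains every tail that it meets.

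\begin{lem}\label{key}
If $b\in\BB(\la)$ and $b\ne u_\la$, then there is an $i\in I$ such that $\eps_i>0$ on the whole block of $b$.
\end{lem}

\begin{proof}
We use induction on $\depth(b)$, for all dominant $\la$ at once. By (F1), $\la-m\alpha_k+\alpha_j$ is not a weight of $\BB(\la)$ when $j\ne k$. So, whenever $f_k^mu_\la\neq0$,
\begin{equation}\label{zero}
\eps_j(f_k^mu_\la)=0\qquad(j\ne k).
\end{equation}
Hence the tail of the $k$-string of $u_\la$ meets no other tail. If $b=f_k^mu_\la$, this tail is the block of $b$, and we take $i=k$.

Otherwise (F1) gives $b=Ff_jf_k^mu_\la$, where $m\ge1$, $j\ne k$, and $F$ is a possibly empty product of lowering operators. Put $\mu=\La_j$. For all $c\in\BB(\la)$ and $i\in I$, the tensor product rule gives
\begin{equation}\label{comm}
e_i(u_\mu\otimes c)=u_\mu\otimes e_ic.
\end{equation}
So $u_\mu\otimes c$ lies in the component of $u_\mu\otimes u_\la$. By (F2), there is an isomorphism $\sigma$ from this component to a component of $\BB(\la)\otimes\BB(\mu)$ with $\sigma(u_\mu\otimes u_\la)=u_\la\otimes u_\mu$. Define
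\[
\pi\colon\BB(\la)\to\BB(\mu),\qquad
\pi(c)=\text{the right factor of }\sigma(u_\mu\otimes c).
\]

\smallskip\noindent
(a) \emph{The map $\pi$ increases no $\eps_i$, and it sends linked elements to linked or equal elements.}

This is true of $c\mapsto u_\mu\otimes c$ by \eqref{comm}, and of the isomorphism $\sigma$. It is also true of the projection $x\otimes y\mapsto y$. Indeed, $\eps_i(y)\le\eps_i(x\otimes y)$; if $e_i$ acts on $x$, then $y$ is unchanged; and if $e_i$ acts on $y$, then $\eps_i(y)=\eps_i(x\otimes y)$, so a link goes to a link.

\smallskip\noindent
(b) \emph{We have $0<\depth\pi(b)<\depth b$.}

By \eqref{comm}, $u_\mu\otimes b=Ff_jf_k^m(u_\mu\otimes u_\la)$. Therefore
\[
\sigma(u_\mu\otimes b)=Ff_jf_k^m(u_\la\otimes u_\mu)
=F\bigl(f_k^mu_\la\otimes f_ju_\mu\bigr).
\]
Here each $f_k$ acts on the left because $\ph_k(u_\mu)=0$, and $f_j$ acts on the right by \eqref{zero} and $\ph_j(u_\mu)=1$. So at least one, but not all, of the $\depth(b)$ lowering operators act on the right factor. This proves (b).

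\smallskip
By (b) and induction, some $\eps_i$ is positive on the block of $\pi(b)$. Let $c$ lie in the block of $b$. By (a), $\pi(c)$ lies in the block of $\pi(b)$, and $\eps_i(c)\ge\eps_i(\pi(c))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may treat each component separately, so let $B'=\BB(\la)$. Hypotheses (1) and (2) give $u_\la\in B$. Hypothesis (3) shows that $B$ is a union of blocks, and $\{u_\la\}$ is one of them. By Lemma \ref{key}, on each of the other blocks some $\eps_i$ is positive, so that block is a disjoint union of $i$-tails. Hence $B\setminus\{u_\la\}$ is a disjoint union of tails.

Let $T=\{f_ih,\dots,f_i^nh\}$ be a tail with head $h$, so that $n=\langle\alpha_i^\vee,\wt h\rangle$. The simple reflection $r_i$ sends $\wt h+\rho-t\alpha_i$ to $\wt h+\rho-(n+1-t)\alpha_i$. It therefore fixes $e^\rho\ch T$. Since $Jr_i=-J$, we get $J(e^\rho\ch T)=0$. Summing over the tails gives
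\begin{equation}\label{alt}
J(e^\rho\ch B)=J(e^{\la+\rho}).
\end{equation}
Thus $\Pi(\ch B)=\Pi(e^\la)=\ch\BB(\la)$ by (F3).
\end{proof}

\begin{rem}
The proof of \eqref{alt} does not use (F3). Taking $B=\BB(\la)$, whose character is $W$-invariant, gives $J(e^\rho)\ch\BB(\la)=J(e^{\la+\rho})$. So (F3) is needed only for $\la=0$, where it is the denominator identity.
\end{rem}

\section{Application to level-restricted paths}\label{paths}

We now deduce \cite[Theorem 6 and (5.6)]{SS}, following the derivation given there.

Let $\g$ be affine, with $I=\{0,\dots,n\}$, null root $\delta=\sum_i a_i\alpha_i$, and derivation $d$ satisfying $\langle d,\alpha_i\rangle=\delta_{i0}$ and $\langle d,\La_i\rangle=0$. Put $\delta'=\delta/a_0$, $P_{cl}=\bigoplus_i\Z\La_i$ and $P=P_{cl}\oplus\Z\delta'$. Every $\nu\in P$ can be written $\nu=\cl(\nu)+\langle d,\nu\rangle\delta'$ with $\cl(\nu)\in P_{cl}$.

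Let $C_0,\dots,C_L$ be $P_{cl}$-weighted crystals of finite-dimensional $U_q'(\g)$-modules. As in \cite{NY,SS}, for $k<j$ we are given a \emph{local isomorphism} $C_j\otimes C_k\to C_k\otimes C_j$ and a \emph{local energy} $H\colon C_j\otimes C_k\to\Z$. The defining property of $H$ is that, when $e_iz\ne0$,
\[
H(e_iz)-H(z)=\begin{cases}
-1&\text{if $i=0$ and $e_0$ acts on the left in both $z$ and its image,}\\
+1&\text{if $i=0$ and $e_0$ acts on the right in both,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $C=C_L\otimes\dots\otimes C_1$. Fix a dominant $\La\in P_{cl}$ of level $\ell>0$, and $b_0\in C_0$ with $\ph_i(b_0)=\langle\alpha_i^\vee,\La\rangle$ for all $i$. For $b\in C$ and $1\le j\le L$, move the $C_j$-factor of $b\otimes b_0$ to the right end by $j$ local isomorphisms. Let $E_j(b)$ be the sum of the values of $H$ on the $j$ pairs being swapped. The \emph{energy} of $b$ is $E(b)=\sum_jE_j(b)$.

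We make the same assumptions as \cite{SS}.
\begin{enumerate}
\item[(A)] As a $P_{cl}$-weighted crystal, $C\otimes\BB(\La)$ is a disjoint union of crystals $\BB(\la)$.
\item[(B)] If $c\in C_j$ with $j\ge1$, and $e_0$ acts on the left factor of $c\otimes b_0$, then $e_0$ also acts on the left factor of its image in $C_0\otimes C_j$.
\end{enumerate}
Condition (B) is the explicit hypothesis of \cite[Theorem 6]{SS}. Condition (A) is needed to state that theorem. It is quoted there from \cite{KMN} and \cite[Appendix A]{KMPY}, for nonexceptional $\g$ and almost perfect $C_j$ of level at most $\ell$.

Since $\eps_i(x\otimes y)\ge\eps_i(y)$, all highest weight elements of $C\otimes\BB(\La)$ lie in the finite set $C\otimes u_\La$. Lift the weights of each component to $P$ by giving its highest weight element $b\otimes u_\La$ the weight
\begin{equation}\label{lift}
\wt(b\otimes u_\La)=\La+\wt b-E(b)\delta'.
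\end{equation}
For a dominant $\La'\in P_{cl}$ of level $\ell$, let $K(q)=\sum q^{E(b)}$, summed over those $b\in C$ for which $b\otimes u_\La$ is a highest weight element and $\La+\wt b=\La'$.

\begin{cor}\label{bosonic}
Under {\rm(A)} and {\rm(B)}, we have $\Pi(\ch(C\otimes u_\La))=\ch(C\otimes\BB(\La))$, and
\begin{equation}\label{K}
K(q)=\sum_{w\in W}(-1)^w\,q^{\langle d,\,w(\La'+\rho)\rangle}
\sum_{\substack{b\in C\\ \wt b=\cl(w(\La'+\rho))-\La-\rho}}q^{E(b)}.
\end{equation}
\end{cor}

\begin{proof}
Suppose $\eps_i(b\otimes u_\La)>0$, that is, $\eps_i(b)>\langle\alpha_i^\vee,\La\rangle$. Then both $e_i$ and $f_i$ act on the left factor of $b\otimes u_\La$. So the whole $i$-string of $b\otimes u_\La$ lies in $C\otimes u_\La$. This set also contains all highest weight elements, so Theorem \ref{main} applies to it and gives the first formula.

Next we show that \eqref{lift} holds for every $b\in C$. It suffices to prove that $E(e_ib)=E(b)-\delta_{i0}$ whenever $\eps_i(b\otimes u_\La)>0$. This is a standard telescoping argument (compare \cite{HKKOTY}).

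We have $\eps_i(b)>\ph_i(b_0)$, so $e_i(b\otimes b_0)=e_ib\otimes b_0$. The swaps commute with $e_i$, so for $i\ne0$ no term of $E$ changes. Let $i=0$ and fix $j$. Put $t_s=1$ if $e_0$ acts on the moving factor after $s$ swaps, and $t_s=0$ otherwise. By the defining property of $H$, the $s$-th term of $E_j$ changes by $t_s-t_{s-1}$. Hence $E_j$ changes by $t_j-t_0$. Just before the last swap, the tensor is $b'\otimes b_0$ with $\eps_0(b')=\eps_0(b)>\ph_0(b_0)$. So $e_0$ does not act on $b_0$, and (B) gives $t_j=0$. Finally, $t_0=1$ for exactly one $j$, so $E$ drops by one.

By \eqref{alt}, $J(e^\rho\ch(C\otimes u_\La))=\sum_uJ(e^{\wt u+\rho})$, where $u$ runs over the highest weight elements. Compare the coefficients of $e^{\La'+\rho-m\delta'}$. This exponent is regular dominant, so on the right we get the coefficient of $q^m$ in $K(q)$. On the left we get the signed number of pairs $(w,b)$ with
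\[
\La+\wt b+\rho-E(b)\delta'=w(\La'+\rho)-m\delta'.
\]
This is the coefficient of $q^m$ on the right side of \eqref{K}.
\end{proof}

To match the notation of \cite{SS}, write $w=\tau^{-1}t_{-\alpha}$, with $\tau$ in the finite Weyl group and $\alpha$ in the translation lattice. Let a bar denote the finite part of a weight, and let $h^\vee$ be the dual Coxeter number. Then $(-1)^w=(-1)^\tau$, and \cite[(6.5.2)]{Kac} turns the exponent and the weight condition in \eqref{K} into
\begin{align*}
\langle d,w(\La'+\rho)\rangle&=a_0(\overline{\La'}+\overline\rho\,|\,\alpha)-\tfrac12a_0|\alpha|^2(\ell+h^\vee),\\
\overline{\wt b}&=\tau^{-1}\bigl(\overline{\La'}+\overline\rho-(\ell+h^\vee)\alpha\bigr)-\overline\La-\overline\rho.
\end{align*}
This is formula (5.6) of \cite{SS}.

\begin{rem}
The nonempty tails inside $C\otimes u_\La$ are the sets $\{f_i^tb:0\le t\le\ph_i(b)\}\otimes u_\La$ with $\eps_i(b)=\langle\alpha_i^\vee,\La\rangle+1$. Under (A) alone, Theorem \ref{main} partitions the non-highest elements of $C\otimes u_\La$ into such sets. For $C$ perfect of level $\ell$, where (A) holds by \cite{KMN}, this is the decomposition asked for in \cite[Conjecture 2.1]{KMOTU}.
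\end{rem}

\end{document}
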